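\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{$\;\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ls}{\lesssim}
\begin{document}

\title{\bf Global Time Evolution for Yang-Mills Theory\\ in Non-Commutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hamilton equations of the Connes-Lott model have a unique smooth solution for all times and all smooth initial data, when space is the product of the two-point space with a $\theta$-deformation of a closed Riemannian three-manifold. The parameter $\theta$, the projective module and the size of the data are arbitrary. On these spaces the formal time evolution of Kalau's Hamilton formalism is therefore a one-parameter group of canonical transformations, and the global existence theorem of Eardley and Moncrief has a non-commutative counterpart. The curvature-independent Sobolev inequality of ordinary gauge theory fails here. We replace it by an inequality whose constant is controlled by the energy, and combine this with a logarithmic estimate for the wave equation. The examples include all non-commutative three-tori and the three-spheres $S^3_\theta$.
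\end{abstract}

\section{Introduction}

In the model of A.~Connes and J.~Lott \cite{CL} the gauge field and the Higgs field are two parts of one connection over a non-commutative space. W.~Kalau \cite{Ka} gave a Hamilton formalism for such models. He separated time from space in the differential algebra and obtained a phase-space, a Hamiltonian $H$, a Gau\ss\ law and a Poisson bracket. Foliations of non-commutative space-times were developed further in \cite{Ha,vdD}.

Time evolution enters \cite{Ka} as the rule $\dot f=\{f,H\}$ for polynomial functions of the fields. This rule is formal. It does not say that there is a motion in phase-space, or that such a motion stays regular.

Over ordinary space these questions are settled. Local solutions were constructed by I.~Segal \cite{Se} and global solutions in two space dimensions by J.~Ginibre and G.~Velo \cite{GV}. Global existence in three space dimensions is the theorem of D.~Eardley and V.~Moncrief \cite{EM}. It was extended to data of finite energy in \cite{KM,Oh} and to curved space-times in \cite{CS}. Over non-commutative spaces, the existence results known to us concern scalar equations on Moyal spaces \cite{DJ,Mc,RST}; linear wave estimates on quantum tori can be found in \cite{LL}. The analytic work on gauge fields \cite{CR,LS,BLS} deals with the Euclidean theory. In particular, \cite{BLS} contains Sobolev embeddings on $\theta$-deformed manifolds for a fixed connection.

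Here we integrate the Hamilton equations on every three-dimensional $\theta$-deformed manifold in the sense of \cite{CLa,CDV}, multiplied by the two-point space. Theorem~\ref{main} states that every smooth point of phase-space lies on a unique smooth trajectory which exists for all times, and that the resulting flow preserves the Poisson bracket. No smallness of the data and no arithmetic condition on $\theta$ is required. For $\theta=0$ this recovers known results. For irrational $\theta$ we know of no earlier result of this kind, even for the free module of rank one over the torus.

There is a specific obstacle in the non-commutative case. On an ordinary manifold the pointwise norm of the field strength is a gauge invariant function, and Kato's inequality turns scalar Sobolev inequalities into covariant ones with the same constants. On an irrational torus no such connection-independent constants exist (sect.~\ref{torus}). We show in Theorem~\ref{sob} that endomorphisms $X$ of the module nevertheless satisfy
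\[
\|X\|_6^2\le C\left(\|\nabla X\|_2^2+(1+\|F\|_2^4)\|X\|_2^2\right),
\]
where $F$ is the curvature and $C$ depends only on the undeformed metric. This allows us to choose gauges in which the energy controls the connection. In such a gauge a solution whose $H^2$ norm is $M$ lives for a time $c/\log M$, and during this time $M$ grows by a bounded factor. The sum of these times diverges.

Several ingredients are classical. The embedding of a connection into a trivial bundle goes back to \cite{NR}, the truncation method for Sobolev inequalities is taken from \cite{BCLS}, and the non-commutative chain rule from \cite{CiS}. The gauge lemma plays the part of K.~Uhlenbeck's theorem \cite{Uh}. The $L^2_tL^\infty_x$ estimate for waves is known to fail without a loss \cite{KM2}; its logarithmic substitute comes from the usual $TT^*$ method, and we claim no novelty for its scalar form. The use of a logarithmic loss in a continuation argument goes back to \cite{BG} and, in gauge theory, to \cite{Mo}.

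In sect.~2 we describe the algebra and its Sobolev spaces, and in sect.~3 the Hamiltonian system. The covariant Sobolev inequality is proved in sect.~4 and used in sect.~5 to choose the gauge. Sect.~6 contains the estimate for the linear wave equation. These results are put together in sect.~7. Examples follow in sect.~8 and conclusions in sect.~9.

\section{The Algebra and its Fields}

Let $\Sigma$ be a closed connected Riemannian three-manifold on which a torus $\T=\R^m/2\pi\Z^m$ acts by isometries. Let $\theta$ be a real antisymmetric bilinear form on $\R^m$. The non-commutative torus $A_\theta$ is the $C^*$-algebra generated by unitaries $v_k$, $k\in\Z^m$, with $v_kv_l=e^{i\theta(k,l)}v_{k+l}$. It carries the action $\beta_sv_k=e^{ik\cdot s}v_k$ of $\T$ and the trace $\tau(v_k)=\delta_{k,0}$. We write $R_\theta$ for its weak closure in $L^2(A_\theta,\tau)$. Following \cite{CDV} we realize the deformed manifold as
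\begin{equation}
C^\infty(\Sigma_\theta)=\{f\in C^\infty(\Sigma,A_\theta)\ |\ f(sx)=\beta_sf(x)\ \ \forall s\in\T\}.
\end{equation}
Its differential forms are the equivariant $A_\theta$-valued forms on $\Sigma$, and its integral is $\int_\Sigma\tau$.

We need somewhat more general values. Let $\cK$ be a separable Hilbert space with a unitary representation $\pi$ of $\T$. The algebra $\cM=R_\theta\,\bar\otimes\,{\cal B}(\cK)$ has the trace $\tr=\tau\otimes\tr_{\cK}$ and the action $\sigma_s=\beta_s\otimes{\rm Ad}\,\pi_s$. A {\em field} is a map $X$ from $\Sigma$ to $\cM$, or to $L^p(\cM)$, with $X(sx)=\sigma_sX(x)$. We put
\begin{equation}
\Tr X=\int_\Sigma\tr X(x)\,dx,\qquad \|X\|_p=(\Tr|X|^p)^{1/p},\qquad
\langle X,X'\rangle={\rm Re}\,\Tr X^*X'.
\end{equation}
The bounded fields form a von Neumann algebra with norm $\|\cdot\|_\infty$, and H\"older's inequality and $L^p$ duality hold in it \cite{FK}. Rectangular fields are regarded as corners of square ones.

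Tensors fit into this scheme. The bundle $T\Sigma$ is an equivariant orthogonal summand of a trivial bundle $\Sigma\times\R^\ell$, with $\T$ acting orthogonally on $\R^\ell$. Let $Z_1,\dots,Z_\ell$ be the vector fields obtained by projecting the standard basis. We identify an equivariant tensor with the column of its components with respect to the $Z_a$.

Let $\Delta\ge0$ be the scalar Laplacian of $\Sigma$, acting on components, and let $\omega=(1+\Delta)^{1/2}$. Functions of $\omega$ map fields to fields, and we define $\|X\|_{H^k}=\|\omega^kX\|_2$. If $\psi_j$ is a real orthonormal eigenbasis of $\omega$ with eigenvalues $\omega_j$, then \cite[ch.~17]{Ho}
\begin{equation}\label{weyl}
\sum_{\omega_j\le\Lambda}\psi_j(x)^2\le C\Lambda^3 .
\end{equation}
The next lemma converts scalar estimates into estimates for the operator norm. Its constant does not depend on $\cK$.

\begin{lemm}\label{erg}
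For a field $X$ and a scalar function $f$ on $\Sigma$,
\begin{equation}
\Big\|\int_\Sigma fX\Big\|_{\cM}\le\|f\|_2\|X\|_2,\qquad
\Big\|\int_\Sigma fX\Big\|_{\cM}\le\|f\|_\infty\|X\|_1 .
\end{equation}
\end{lemm}
\pf Write $\pi_s=\sum e^{ik\cdot s}q_k$ with orthogonal projections $q_k$, and let $w=\sum v_k\otimes q_k$. This unitary satisfies $(\beta_s\otimes{\rm id})w=w\pi_s$. If $b\in\cM$ is $\sigma$-invariant, then $wbw^*$ is $\beta\otimes{\rm id}$-invariant and hence lies in $1\otimes{\cal B}(\cK)$. For positive invariant $b$ it follows that $\|b\|\le\tr b$. The integral of a field over $\Sigma$ is invariant, so $\|\int G\|\le\Tr G$ for every positive field $G$. Now use the operator Cauchy-Schwarz inequality
\[
\Big\|\int X_1X_2\Big\|^2\le\Big\|\int X_1X_1^*\Big\|\,\Big\|\int X_2^*X_2\Big\| .
\]
The choice $X_1=f$, $X_2=X$ gives the first bound. With the polar decomposition $X=v|X|$, the choice $X_1=fv|X|^{1/2}$, $X_2=|X|^{1/2}$ gives the second. It suffices to do this for bounded fields whose support has finite trace, since these are dense. \qed

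The first bound gives
$\|h(\omega)X\|_\infty\le\sup_x(\sum_jh(\omega_j)^2\psi_j(x)^2)^{1/2}\|X\|_2$.
Put $J_\Lambda=\exp(-\omega^2/\Lambda^2)$. Summing (\ref{weyl}) over dyadic ranges we find, with constants depending only on $\Sigma$,
\begin{gather}
\|X\|_\infty\ls\|X\|_{H^2},\qquad
\|1_{[0,\Lambda]}(\omega)X\|_\infty\ls\Lambda^{1/2}\|X\|_{H^1},\label{bern}\\
\|X-J_\Lambda X\|_\infty\ls\Lambda^{-1/2}\|X\|_{H^2}.\label{tail}
\end{gather}
If $\dim\cK<\infty$, the finite eigenfunction sums of a field are polynomials in the $v_k$. By (\ref{bern}), applied to all derivatives, $\bigcap_kH^k$ is then the space of smooth fields with values in $A_\theta\otimes{\rm End}\,\cK$.

A {\em bundle} is a smooth field of projections $e$, with $\dim\cK<\infty$. For the trivial representation on $\C^N$ these are the finitely generated projective Hermitian modules $\cE=e\,C^\infty(\Sigma_\theta)^N$. An {\em endomorphism} is a smooth field $X=eXe$. A {\em connection} always means a compatible one, $\nabla=e\,d+A$, where $A=eAe$ is a smooth anti-self-adjoint equivariant one-form. It acts on endomorphisms by
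\begin{equation}
\nabla X=e(dX)e+[A,X],
\end{equation}
and on tensor indices by the Levi-Civita connection. Its curvature is denoted by $F$. Stokes' theorem shows that the formal adjoint $\nabla^*$ exists and maps smooth tensors to smooth tensors. Thus the adjoint of the differential, whose existence is assumed in \cite[sect.~5]{Ka}, is available here.

For a fixed connection, $\sum_{j\le k}\|\nabla^jX\|_2$ is equivalent to $\|X\|_{H^k}$ on endomorphism-valued tensors. The operator $L=\nabla^*\nabla$ differs from $\Delta$ by a first order operator with smooth coefficients. This also holds in the weak sense, as one sees by testing with the projection of an arbitrary field onto the tensors considered. So $X\in H^k$ and $LX\in H^{k-1}$, $k\ge1$, imply $X\in H^{k+1}$. Hence the Friedrichs extension of $L$ defines the same Sobolev spaces as $\Delta$, and $(1+L)^{-1}$ preserves smoothness. The constants in these statements depend on the connection.

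\section{The Phase-Space and the Hamilton Function}

We take the space-like algebra ${\cal A}_s=C^\infty(\Sigma_\theta)\oplus C^\infty(\Sigma_\theta)$. A module over it is a pair $\cE_1,\cE_2$ of modules over $\Sigma_\theta$. We regard $\cE=\cE_1\oplus\cE_2$ as a graded module with projection $e$. A connection over ${\cal A}_s$ consists of an even connection $\nabla$ on $\cE$ and an odd self-adjoint endomorphism $\Phi$, the shifted Higgs field.

The phase-space $\Gamma_0$ is the affine space of all
\begin{equation}
z=(\nabla,\Phi,E,\Pi),
\end{equation}
where $E$ is an even anti-self-adjoint one-form with values in the endomorphisms and $\Pi$ is an odd self-adjoint endomorphism. It carries the $C^\infty$ topology. Fix $\kappa>0$ and $\lambda\ge0$. The Hamilton function is
\begin{equation}\label{ham}
H=\tfrac12\left(\|E\|_2^2+\|F\|_2^2+\|\Pi\|_2^2+\|\nabla\Phi\|_2^2\right)
+\tfrac\kappa4\|\Phi^2-\lambda^2e\|_2^2 ,
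\end{equation}
with the Hodge norm for forms. Up to the normalization of the fields and couplings, this is the Hamiltonian $H_0$ of \cite[sect.~8.2]{Ka}. We have replaced the forms and the integral of $S^3$ by those of $\Sigma_\theta$, as is usual in gauge theory on these spaces \cite{LS,BLS}. Pure Yang-Mills theory is the case $\cE_2=0$.

On tangent vectors $\zeta=(\delta A,\delta\Phi,\delta E,\delta\Pi)$ the symplectic form is
\begin{equation}
\Omega(\zeta,\zeta')=\langle\delta A,\delta E'\rangle-\langle\delta A',\delta E\rangle
+\langle\delta\Phi,\delta\Pi'\rangle-\langle\delta\Phi',\delta\Pi\rangle .
\end{equation}
We call a function $f$ on $\Gamma_0$ {\em regular} if at every point there is a smooth tangent vector $X_f$ such that the derivative of $f$ along each differentiable curve is $\Omega(X_f,\cdot)$. The Poisson bracket is $\{f,g\}=\Omega(X_f,X_g)$. The Hamilton equations $\dot z=X_H$ read
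\begin{equation}\label{eom}
\begin{aligned}
\dot A_j&=E_j, &\qquad \dot E_j&=\nabla^iF_{ij}+[\Phi,\nabla_j\Phi],\\
\dot\Phi&=\Pi, & \dot\Pi&=\nabla^i\nabla_i\Phi-\kappa\Phi(\Phi^2-\lambda^2).
\end{aligned}
\end{equation}
They are invariant under the {\em gauge transformations}
$z^u=(u^*\nabla u,u^*\Phi u,u^*Eu,u^*\Pi u)$, where $u$ is an even unitary endomorphism. The Gau\ss\ law is the vanishing of
\begin{equation}\label{gauss}
\rho=\nabla^jE_j-[\Phi,\Pi].
\end{equation}
We do not impose it, since the flow will be constructed on all of $\Gamma_0$.

\begin{lemm}\label{cons}
$H$ and $\rho$ are constant along smooth solutions of (\ref{eom}).
\end{lemm}
\pf We have $\dot H=\Omega(X_H,X_H)=0$. The Ricci identity gives $\nabla^j\nabla^iF_{ij}=0$, because $[F^{ij},F_{ij}]=0$ and the Ricci tensor is symmetric. Also $[E^j,E_j]=0$. Hence
$\partial_t(\nabla^jE_j)=[\Phi,\nabla^j\nabla_j\Phi]=[\Phi,\dot\Pi]=\partial_t[\Phi,\Pi]$. \qed

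\section{The Covariant Sobolev Inequality}

Until the end of the proof of Theorem~\ref{sob}, all constants depend only on the Riemannian manifold $\Sigma$. We start with a weak inequality for the trivial connection, in which $\cK$ may have infinite dimension.

\begin{lemm}\label{weak}
For a self-adjoint field $X\in H^1$ and $h>0$,
\begin{equation}
h^2\left(\Tr 1_{[h,\infty)}(X)\right)^{1/3}\ls\|X\|_{H^1}^2 .
\end{equation}
\end{lemm}
\pf Let $X'=1_{[0,\Lambda]}(\omega)X$. By (\ref{bern}) we have $\|X'\|_\infty\le h/2$ if $\Lambda=ch^2\|X\|_{H^1}^{-2}$ with $c$ small. For $q=1_{[h,\infty)}(X)$ this gives $q(X-X')q\ge\frac h2q$. Therefore
$\frac{h^2}4\Tr q\le\|X-X'\|_2^2\le\Lambda^{-2}\|X\|_{H^1}^2$, which is the assertion. \qed

The second lemma embeds an arbitrary bundle into a trivial one, in such a way that the error is controlled by the curvature alone. Let $r_0\le1$ be half the injectivity radius of $\Sigma$ or smaller, and let $d_{xy}$ be the distance.

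\begin{lemm}\label{frame}
Let $\nabla$ be a connection on a bundle $e$, and let $0<r\le r_0$. There is a trace preserving $*$-homomorphism $X\mapsto\hat X$ from the endomorphisms to the fields for $\cK\otimes L^2(\Sigma)$, such that
\begin{equation}\label{fr}
\|\hat X\|_{H^1}\ls\|\nabla X\|_2+r^{-1}\|X\|_2+r\|F\|_2\|X\|_\infty .
\end{equation}
\end{lemm}
\pf The connection $d+\tilde A$ with $\tilde A=A+[e,de]$ extends $\nabla$ to the trivial bundle, and $e$ is parallel for it. For $d_{xy}<r$ let $U(y,x)$ be its parallel transport from $x$ to $y$ along the shortest geodesic, multiplied by $e(x)$. Thus $U^*U=e(x)$ and $UU^*=e(y)$.

Fix a smooth function $\chi\geq0$ which equals $1$ near $0$ and has support in $(-1,1)$. Put $\varphi(y,x)=c_r(x)\chi(d_{xy}/r)$, where $c_r>0$ is determined by $\int\varphi(y,x)^2dy=1$. Then $\varphi$ is smooth and $\T$-invariant, and
\[
\varphi^2\ls r^{-3},\qquad \int|d_x\varphi|^2dy\ls r^{-2}.
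\]
The function $y\mapsto\varphi(y,x)U(y,x)$ defines a column
$V(x)\in R_\theta\,\bar\otimes\,{\cal B}(\cK,\cK\otimes L^2(\Sigma))$.
It is equivariant if $\T$ acts on $L^2(\Sigma)$ by translation, and $V^*V=e$. So $\hat X=VXV^*$ is a trace preserving $*$-homomorphism. With $V'=dV-V\tilde A$ we have
\begin{equation}\label{dhat}
d\hat X=V(\nabla X)V^*+V'XV^*+VX{V'}^*,\qquad V'=(d_x\varphi)U+G,
\end{equation}
where $G=\varphi\,(d_xU-U\tilde A(x))$. The term $(d_x\varphi)U$ contributes at most $Cr^{-1}\|X\|_2$ to the norm of (\ref{dhat}), and $G$ contributes at most $2\|G\|_2\|X\|_\infty$.

It remains to estimate $G$. Let $\gamma:[0,1]\to\Sigma$ be the geodesic from $x$ to $y$. For $\xi\in T_x\Sigma$ let $\eta$ be the Jacobi field with $\eta(0)=\xi$ and $\eta(1)=0$. Differentiating the transport equation gives the usual formula
\[
(d_xU-U\tilde A)(\xi)=\pm\int_0^1U(y,\gamma(s))\,F(\gamma'(s),\eta(s))\,U(\gamma(s),x)\,ds .
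\]
Here $|\gamma'|\le r$ and $|\eta|\ls|\xi|$, and the factors $U$ are contractions. In normal coordinates $y=\exp_xp$ we obtain
\[
\|G\|_2^2\ls r^{-1}\int_0^1\int_\Sigma\int_{|p|<r}\tr|F|^2(\exp_xsp)\,dp\,dx\,ds
\ls r^2\|F\|_2^2 .
\]
The last step uses the invariance of the measure $dp\,dx$ under the geodesic flow. Since $\|\hat X\|_{H^1}^2=\|X\|_2^2+\|d\hat X\|_2^2$, this proves (\ref{fr}). \qed

The norm $\|X\|_\infty$ in (\ref{fr}) is removed by cutting the spectrum of $X$ into dyadic pieces and choosing a different radius $r$ for each piece.

\begin{theo}\label{sob}
There is a constant $C$, depending only on the Riemannian manifold $\Sigma$, such that for every $\theta$, every bundle, every connection and every endomorphism $X$,
\begin{equation}
\|X\|_6^2\le C\left(\|\nabla X\|_2^2+(1+\|F\|_2^4)\|X\|_2^2\right).
\end{equation}
\end{theo}
\pf We may assume $X=X^*$. Let $f$ be a smooth function with $0\le f\le1$, which is $0$ on $[-1,1]$ and $1$ outside $(-2,2)$. For $k\in\Z$ put
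\[
f_k(s)=2^kf(2^{-k}s),\qquad X_k=f_k(X),\qquad m_k=\Tr1_{[2^k,\infty)}(|X|).
\]
The $X_k$ are smooth endomorphisms, by Fourier inversion for $f_k$ cut off outside the spectrum. They satisfy
\[
\|X_k\|_\infty\le2^k,\qquad\|X_k\|_2^2\le4^km_k,\qquad
\Tr1_{[2^k,\infty)}(X_k)\ge m_{k+1}.
\]

Left and right multiplication by $X$ are commuting bounded self-adjoint operators $X_l,X_r$ on $L^2$. The chain rule \cite{CiS} states that
\[
\nabla f_k(X)=f_k^{[1]}(X_l,X_r)\nabla X,\qquad
f_k^{[1]}(s,s')=\frac{f_k(s)-f_k(s')}{s-s'} .
\]
For polynomials this is the Leibniz rule, and the general case follows by $C^1$ approximation. The derivatives $f_k'$ are uniformly bounded and are non-zero on disjoint sets. Hence $\sum_k|f_k^{[1]}|\ls1$, and
\begin{equation}\label{chain}
\sum_k\|\nabla X_k\|_2^2\ls\|\nabla X\|_2^2 .
\end{equation}

Apply lemma~\ref{weak} to $\hat X_k$ with $h=2^k$. By lemma~\ref{frame}, for every $r\le r_0$,
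\[
4^km_{k+1}^{1/3}\ls\|\nabla X_k\|_2^2+4^k\left(r^{-2}m_k+r^2\|F\|_2^2\right).
\]
If $m_k=0$ the left side vanishes. Otherwise choose $r^2=\min(r_0^2,m_k^{1/2}/\|F\|_2)$. For any $\epsilon>0$ the bracket is then at most
\[
r_0^{-2}m_k+2\|F\|_2m_k^{1/2}\le
r_0^{-2}m_k+2\epsilon\,m_k^{1/3}+2\epsilon^{-3}\|F\|_2^4m_k .
\]
The sum $Q=\sum_k4^km_k^{1/3}$ is finite, since $m_k\le\Tr e$ and $m_k=0$ for large $k$. Moreover $\sum_k4^km_k\ls\|X\|_2^2$. Summing over $k$ and using (\ref{chain}) we get
\[
Q\ls\|\nabla X\|_2^2+\epsilon Q+(1+\epsilon^{-3}\|F\|_2^4)\|X\|_2^2 .
\]
For small $\epsilon$ the term $\epsilon Q$ is absorbed on the left. Finally
$\|X\|_6^2\ls(\sum_k2^{6k}m_k)^{1/3}\le Q$. \qed

For the trivial connection this says $H^1\subset L^6$. Together with (\ref{bern}) and the Leibniz rule it shows that $H^k$ is an algebra for $k\ge2$, and that $H^2\cdot H^1\subset H^1$. We also need two consequences which are uniform in the connection.

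\begin{lemm}\label{mor}
Suppose $\|F\|_2\le R$. With constants depending only on $\Sigma$, $\Tr e$ and $R$,
\begin{align}
\|\Psi\|_6&\ls\|\Psi\|_2+\|\nabla\Psi\|_2,\label{tsob}\\
\|X\|_\infty&\ls\|X\|_4+\|\nabla X\|_4,\label{morrey}
\end{align}
for endomorphism-valued tensors $\Psi$ of rank at most two and endomorphisms $X$.
\end{lemm}
\pf A tensor of rank $j$ is a corner of an endomorphism of
$\cE\oplus(\cE\otimes(T^*\Sigma)^{\otimes j})$. The curvature of this bundle has $L^2$ norm at most $C(R+(\Tr e)^{1/2})$. So (\ref{tsob}) follows from Theorem~\ref{sob}.

For (\ref{morrey}) we use Moser's iteration. Normalize the trace to $\Tr e=1$, so that $\|X\|_p$ increases with $p$. Let $X=X^*$ and $\|X\|_4+\|\nabla X\|_4=1$. Then $\|X\|_6\ls1$. For integers $p\ge2$, the Leibniz rule and H\"older's inequality give
\[
\|X\|_{6p}^p=\|X^p\|_6\ls\|X^p\|_2+\|\nabla X^p\|_2\ls p\,\|X\|_{4(p-1)}^{p-1}.
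\]
Let $p_0=1$, $p_{j+1}=\lfloor3p_j/2\rfloor+1$ and $N_j=\max(1,\|X\|_{6p_j})$. Then $N_{j+1}\le(Cp_{j+1})^{1/p_{j+1}}N_j$. The $p_j$ grow geometrically, so the product of these factors converges. \qed

\section{The Choice of Gauge}

We now show that two connections of bounded energy which are close in $L^2$ are at bounded $H^1$ distance after a gauge transformation. It will be essential that the required closeness depends on the energy only.

\begin{lemm}\label{gauge}
For every $R$ there is a $\delta>0$, depending only on $\Sigma$, $\Tr e$ and $R$, with the following property. Let $\nabla^0,\nabla$ be even connections on $\cE$ with $\|F^0\|_2,\|F\|_2\le R$ and $\|\nabla-\nabla^0\|_2\le\delta$. Then there is a gauge transformation $u$ such that $a=u^*\nabla u-\nabla^0$ satisfies
\begin{equation}
\|a\|_{H^1}\le C_0,\qquad\|a\|_{H^2}\le C_0(1+\|\nabla F\|_2).
\end{equation}
The constant $C_0$ depends on $R$ and $\nabla^0$, but not on $\nabla$.
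\end{lemm}
\pf Let $\D S=\nabla\circ S-S\circ\nabla^0$ and $L=\D^*\D$. This is a corner of the connection $\nabla\oplus\nabla^0$ on the endomorphisms of $\cE\oplus\cE$. So lemma~\ref{mor} applies to $\D$. The commutator $[\D_i,\D_j]$ acts on $S$ as ${\cal F}_{ij}S=F_{ij}S-SF^0_{ij}$. On tensors ${\cal F}$ includes the Riemann tensor as well.

{\em Step 1: an elliptic estimate.} In this step and the next, constants depend only on $\Sigma$, $\Tr e$ and $R$. For a tensor $\Psi$ of rank $0$ or $1$, two partial integrations give
\[
\|\D^2\Psi\|_2^2=\|L\Psi\|_2^2+\tfrac12\sum_{i,j}\|[\D_i,\D_j]\Psi\|_2^2
-\sum_{i,j}\langle\D_j\Psi,[\D_i,\D_j]\D_i\Psi\rangle ,
\]
where the indices refer to orthonormal frames. The last term is bounded by $C\|\D\Psi\|_4^2$. By interpolation and (\ref{tsob}),
\begin{equation}\label{int4}
\|\D\Psi\|_4\ls\|\D\Psi\|_2^{1/4}\left(\|\D\Psi\|_2+\|\D^2\Psi\|_2\right)^{3/4}.
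\end{equation}
Young's inequality therefore yields
\begin{equation}\label{boch}
\|\D^2\Psi\|_2\ls\|L\Psi\|_2+\|{\cal F}\Psi\|_2+\|\D\Psi\|_2 .
\end{equation}

{\em Step 2: the gauge transformation.} Let $\delta\le1$ and put $S=(1+L)^{-1}e$. This is a smooth even endomorphism. It minimizes $\|S-e\|_2^2+\|\D S\|_2^2$, and $\D e=\nabla-\nabla^0$. Comparison with $e$, together with $LS=e-S$, gives
\[
\|S-e\|_2,\ \|\D S\|_2,\ \|LS\|_2\ \le\ \delta .
\]
In particular $\|S-e\|_4\ls\delta$. By (\ref{morrey}) and (\ref{int4}),
\[
\|{\cal F}S\|_2\ls\|S\|_\infty\ls1+\|\D S\|_4\ls(1+\|\D^2S\|_2)^{3/4}.
\]
Inserting this into (\ref{boch}) we find $\|\D^2S\|_2\ls1$. Hence
\begin{equation}\label{S2}
\|S\|_\infty+\|\D S\|_6+\|\D^2S\|_2\ls1,\qquad\|\D S\|_4\ls\delta^{1/4}.
\end{equation}
Let $X=e-S^*S$. Then $\|X\|_4\ls\delta$, and $\nabla^0X=-(\D S)^*S-S^*\D S$ has $L^4$ norm at most $C\delta^{1/4}$. By (\ref{morrey}), $\|X\|_\infty\ls\delta^{1/4}$. The same argument with $\nabla$ in place of $\nabla^0$ applies to $e-SS^*$. We fix $\delta$ so that both norms are at most $1/2$. Then $S$ is invertible, and
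\begin{equation}\label{polar}
u=S(S^*S)^{-1/2}=S\sum_{n\ge0}c_nX^n,\qquad0\le c_n\le1,
\end{equation}
is a smooth even unitary.

{\em Step 3: the bounds.} Constants may now depend on $\nabla^0$. Commuting derivatives gives
\[
L\D_jS=\D_jLS-[\D^i,\D_j]\D_iS-\D^i({\cal F}_{ij}S).
\]
Here $\D LS=\D e-\D S$ has norm at most $2\delta$. The other terms, and also ${\cal F}\D S$, have $L^2$ norm at most
\[
C(1+\|F\|_4)\|\D S\|_4+C(1+\|\nabla F\|_2)\|S\|_\infty .
\]
By (\ref{tsob}), $\|F\|_4\ls1+\|\nabla F\|_2$. So (\ref{boch}) with $\Psi=\D S$, and then (\ref{tsob}), give
\begin{equation}\label{S3}
\|\D^2S\|_4+\|\D^3S\|_2\ls1+\|\nabla F\|_2 .
\end{equation}
We have $a=u^*\D u$. By (\ref{polar}), $(\nabla^0)^ja$ is a sum of products in which $j+1$ derivatives are distributed over factors $S$ and $S^*$. The sum converges geometrically, because $\|X\|_\infty\le1/2$. Terms with at most two derivatives are bounded in $L^2$ by (\ref{S2}). Terms with three derivatives are bounded by $\|\D^3S\|_2$, by $\|\D^2S\|_4\|\D S\|_4$ or by $\|\D S\|_6^3$. By (\ref{S2}) and (\ref{S3}) each of these is at most $C(1+\|\nabla F\|_2)$. \qed

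We shall follow the regularity of a solution by means of the gauge invariant quantity
\begin{equation}
Y(z)=2+\|\nabla F\|_2+\|\nabla E\|_2+\|\nabla\nabla\Phi\|_2+\|\nabla\Pi\|_2+\|\nabla\rho\|_2 .
\end{equation}
Relative to a fixed even connection $\nabla^0$, with $a=\nabla-\nabla^0$, we also put
\begin{equation}
|z|_k=\|(a,\Phi)\|_{H^k}+\|(E,\Pi,\rho)\|_{H^{k-1}},\qquad k=1,2.
\end{equation}

\begin{lemm}\label{comp}
If $|z|_1\le K$ then, with constants depending on $K$ and $\nabla^0$,
\begin{equation}
Y(z)\ls1+|z|_2,\qquad|z|_2\ls Y(z)+\|a\|_{H^2}.
\end{equation}
\end{lemm}
\pf Substitute $\nabla=\nabla^0+[a,\cdot]$ and $F=F^0+d_{\nabla^0}a+a\wedge a$. The five tensors in $Y$ then differ from $\nabla^0d_{\nabla^0}a$, $\nabla^0E$, $\nabla^0\nabla^0\Phi$, $\nabla^0\Pi$, $\nabla^0\rho$ by two kinds of terms. The first are polynomials of degree at most three in $a,\Phi$. They are bounded in $L^2$, since $H^1\subset L^6$. The second are products of $a$ or $\Phi$ with one of $\nabla^0a,\nabla^0\Phi,E,\Pi,\rho$. By H\"older's inequality in $L^4\times L^4$ and interpolation, these have $L^2$ norm at most $C|z|_2^{3/4}$. Both assertions follow, the second by Young's inequality. \qed

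\section{The Linear Wave Equation}

In this section constants depend only on $\Sigma$. We use the following form of Hadamard's construction \cite[ch.~4]{Fr}, \cite[sect.~17.4]{Ho}. There is a $t_*>0$ such that for $0<t\le2t_*$ the kernel of $\omega^{-1}\sin t\omega$ is
\begin{equation}\label{had}
\frac{b_0(x,y)}{4\pi d_{xy}}\,\delta(t-d_{xy})+b_1(t,x,y)\,1_{\{d_{xy}<t\}},
\end{equation}
where $b_0$ is smooth with $b_0(x,x)=1$, and $b_1$ is bounded. We take $t_*\le1$.

\begin{lemm}\label{ker}
For $0\le t\le2t_*$ and $\Lambda\ge2$, the kernel of $J_\Lambda^2\omega^{-2}\cos t\omega$ is bounded in absolute value by $C\min(\Lambda,1/t)$.
\end{lemm}
\pf The bound $C\Lambda$ follows from (\ref{weyl}). The Green function of $\omega^2$ is $O(1/d_{xy})$. Applying $\omega^2$ to a cut-off of $1/(4\pi d_{xy})$ gives the $\delta$-function up to an error $O(1/d_{xy})$. In three dimensions the composition of two such kernels is bounded. So the Green function is $1/(4\pi d_{xy})+O(1)$. Now
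\[
\omega^{-2}\cos t\omega=\omega^{-2}-\int_0^t\omega^{-1}\sin s\omega\,ds .
\]
By (\ref{had}) the singularities cancel inside the light cone, and the kernel is
\[
\frac{1_{\{d_{xy}\ge t\}}}{4\pi d_{xy}}+O(1)=O(1/t).
\]
This bound is preserved by $J_\Lambda^2$, which has a positive kernel of total mass at most one. \qed

We write $L^pL^q$ and $L^pH^k$ for norms which are $L^p$ in time.

\begin{lemm}\label{str}
Let $T\le t_*$ and $\Lambda\ge2$. If $W$ is a smooth time-dependent field on $[0,T]$ with $\ddot W+\omega^2W=\cN$, then
\begin{equation}
\|W\|_{L^2L^\infty}\ls\sqrt{\log\Lambda}\,
\left(\|W(0)\|_{H^1}+\|\dot W(0)\|_2+\|\cN\|_{L^1L^2}\right)
+\Lambda^{-1/2}\|W\|_{L^\infty H^2}.
\end{equation}
\end{lemm}
\pf Let $B(t)$ be either $J_\Lambda\omega^{-1}\cos t\omega$ or $J_\Lambda\omega^{-1}\sin t\omega$. In both cases only cosines occur in the product:
\[
B(t)B(t')=\tfrac12J_\Lambda^2\omega^{-2}\left(\cos(t-t')\omega\pm\cos(t+t')\omega\right).
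\]
For $t,t'\in[0,T]$ we have $t+t'\ge|t-t'|$. So the kernel of this product is bounded by $C\min(\Lambda,|t-t'|^{-1})$. Let $G(t)$ be a step function with values in the bounded fields. The second bound of lemma~\ref{erg} and Schur's test give
\[
\Big\|\int_0^TB(t)G(t)\,dt\Big\|_2^2
\ls\iint\min(\Lambda,|t-t'|^{-1})\,\|G(t)\|_1\|G(t')\|_1\,dt\,dt'
\ls\log\Lambda\;\|G\|_{L^2L^1}^2 .
\]
For a field $X\in L^2$ the map $t\mapsto B(t)X$ is continuous in operator norm. Its $L^2L^\infty$ norm is therefore computed by pairing with such $G$. Hence
\[
\|B(\cdot)X\|_{L^2L^\infty}\ls\sqrt{\log\Lambda}\,\|X\|_2 .
\]
Duhamel's formula and Minkowski's inequality now bound $J_\Lambda W$. The remainder $W-J_\Lambda W$ is bounded by (\ref{tail}). \qed

The exponent $1/2$ of the logarithm is the largest one for which the argument of the next section works.

\section{The Time Evolution}

We first construct solutions on short intervals and estimate the length of these intervals.

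\begin{lemm}\label{life}
Fix an even connection $\nabla^0$ and a number $K$. There are $c,C>0$ with the following property. If $z\in\Gamma_0$ and $M\ge2$ satisfy
\[
|z|_1+\|\rho\|_\infty\le K,\qquad|z|_2\le M,
\]
then (\ref{eom}) has a smooth solution with $z(0)=z$ on $[0,T]$, where
\begin{equation}
T=\frac c{\log M},\qquad\mbox{and}\qquad Y(z(T))\le CM .
\end{equation}
\end{lemm}
\pf All constants may depend on $K$ and $\nabla^0$.

{\em Step 1: the Lorenz gauge.} On $\R\times\Sigma$, with signature $(-+++)$, let $D^0=(\partial_t,\nabla^0)$ and $D=D^0+[a,\cdot]$, where now $a=(a_0,a_j)$ has a time component. Let $F_{\mu\nu}$ be the curvature of $D$, and put $E_j=F_{0j}$, $\Pi=D_0\Phi$ and $\chi=D^{0\,\mu}a_\mu$. We treat $\rho$ as an independent unknown and solve
\begin{equation}\label{lor}
\begin{aligned}
D^\mu F_{\mu\nu}+D_\nu\chi+[\Phi,D_\nu\Phi]&=-\rho\,\delta^0_\nu,\\
D^\mu D_\mu\Phi&=\kappa\Phi(\Phi^2-\lambda^2),\\
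D_0\rho&=0 .
\end{aligned}
\end{equation}
The initial values of $a_j,\dot a_j,\Phi,\dot\Phi,\rho$ are those given by $z$. In addition we take $a_0=0$ and $\dot a_0=\nabla^{0\,j}a_j$ at $t=0$.

Put $W=(a_0,a_j,\Phi)$, $\Xi=(W,dW,\dot W,\rho)$ and $n_k=\|\Xi\|_{H^{k-1}}$. The term $D_\nu\chi$ cancels the second order part of $D^\mu F_{\mu\nu}$ which is not the wave operator. So (\ref{lor}) has the form
\begin{equation}\label{semi}
\ddot W+\omega^2W=\cN,\qquad\dot\rho=-[a_0,\rho].
\end{equation}
Up to smooth time-independent coefficients and the order of the factors, $\cN$ is a sum of terms $1$, $\Xi$, $W\Xi$ and $W^3$.

These terms map $(W,\dot W,\rho)\in H^k\times H^{k-1}\times H^{k-1}$ to $H^{k-1}$, in a locally Lipschitz way, for each $k\ge2$. Picard iteration gives a local solution, which continues as long as $n_2$ is bounded. In the iteration we use the wave group of $1+\nabla^{0*}\nabla^0$, so that the support in $e$, the tensor type, the parity and the adjointness of the fields are preserved. For $k\ge3$ we have
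\[
\|W\Xi\|_{H^{k-1}}\ls n_{k-1}n_k,\qquad\|W^3\|_{H^{k-1}}\ls n_{k-1}^3 .
\]
For the first bound, estimate an undifferentiated $W$ in $L^\infty$ and all other products in $L^4\times L^4$. Gronwall's lemma and induction on $k$ show that the solution is smooth on its whole interval of existence.

Let $g$ solve $\dot g=-a_0g$ with $g(0)=e$. It is a smooth family of gauge transformations, and $\rho(t)=g\rho(0)g^*$. Thus all $L^p$ norms of $\rho$ are constant.

Apply $D^\nu$ to the first line of (\ref{lor}). As in lemma~\ref{cons}, $D^\nu D^\mu F_{\mu\nu}=0$. The other two lines then give $D^\nu D_\nu\chi=0$. At $t=0$ we have $\chi=0$ by the choice of $\dot a_0$. We also have $D_0\chi=0$ there, by the component $\nu=0$ of (\ref{lor}) and by (\ref{gauss}). The energy estimate for this linear equation shows that $\chi$ vanishes identically. Consequently (\ref{gauss}) holds at all times. The transformation $g$ removes $a_0$ and turns the solution into a smooth solution of (\ref{eom}).

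{\em Step 2: the estimates.} Let $T=c/\log M$, with $c$ so small that $T\le t_*$. Suppose that on an interval $[0,T']$ of existence, $T'\le T$, we have
\begin{equation}\label{boot}
\|\cN\|_{L^1L^2}\le1,\qquad\|(\cN,\dot\rho)\|_{L^1H^1}\le M .
\end{equation}
The energy estimates for (\ref{semi}), and lemma~\ref{str} with $\Lambda=M^2$, give
\begin{equation}\label{n12}
n_1\ls1,\qquad n_2\ls M,\qquad I:=\|W\|_{L^2L^\infty}\ls\sqrt{\log M}.
\end{equation}
By $H^1\subset L^6$ we have, at each time,
\begin{equation}\label{Nb}
\|\cN\|_2\ls1+\|W\|_\infty,\qquad
\|(\cN,\dot\rho)\|_{H^1}\ls M+\|W\|_\infty M+\|\Xi\|_4^2 .
\end{equation}
In particular $\|\ddot W\|_2\ls M$, by (\ref{semi}) and (\ref{bern}). We claim that
\begin{equation}\label{L4}
\|\Xi\|_{L^4L^4}^2\ls(1+I)M .
\end{equation}
The entries $W$ and $\rho$ of $\Xi$ are bounded in $L^4$. Let $X$ be a component of $W$, and let $P=Z_aX$. Partial integration in $\|P\|_4^4=\Tr(P^*PP^*P)$ gives
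\[
\|P\|_4^4\ls\|X\|_\infty(\|Z_aP\|_2+\|P\|_2)\|P\|_4^2 .
\]
So $\|P\|_4^2\ls\|W\|_\infty M$, which is sufficient. For $P=\dot X$ we integrate by parts in time instead:
\[
\|P\|_{L^4L^4}^4\le2\sup_t\|X\|_6\|P\|_{18/5}^3
+3\,I\,\|\dot P\|_{L^\infty L^2}\|P\|_{L^4L^4}^2 .
\]
Since $\|P\|_{18/5}^3\le\|P\|_2\|P\|_6^2\ls M^2$, this proves (\ref{L4}).

Integrating (\ref{Nb}) over $[0,T']$ and using (\ref{n12}) and (\ref{L4}), we obtain
\[
\|\cN\|_{L^1L^2}+M^{-1}\|(\cN,\dot\rho)\|_{L^1H^1}\ls\sqrt T\,(1+I)\ls\sqrt c .
\]
For small $c$ this improves (\ref{boot}) by a factor $1/2$. By continuity, (\ref{boot}) and (\ref{n12}) persist. The solution therefore exists on $[0,T]$.

At time $T$ the point $z'=(\nabla^0+a_j,\Phi,E,\Pi)$ satisfies $|z'|_1\ls1$ and $|z'|_2\ls M$. Indeed, the quadratic terms in $E$ and $\Pi$ are bounded by $Cn_1^2$ in $L^2$ and by $Cn_1n_2$ in $H^1$. Lemma~\ref{comp} and the gauge invariance of $Y$ give $Y(z(T))\ls M$. \qed

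For uniqueness we use Segal's first order form of the equations \cite{Se}.

\begin{lemm}\label{uni}
A smooth solution of (\ref{eom}) is determined by its initial value. Among the smooth solutions on a given compact time interval, the solution depends continuously on the initial value in the $C^\infty$ topology. It is differentiable along differentiable curves of initial values, and the derivative solves the linearized equations.
\end{lemm}
\pf Fix $\nabla^0$ and let $w=(a,\Phi,E,F,\Pi,P)$ with $a=\nabla-\nabla^0$ and $P=\nabla\Phi$. We add to (\ref{eom}) the identities $\dot F=d_\nabla E$ and $\dot P=\nabla\Pi+[E,\Phi]$. This gives $\dot w=\cL w+Q(w)$, where $Q$ is a polynomial without derivatives and
\[
\cL w=(0,\,0,\,-d_{\nabla^0}^*F,\,d_{\nabla^0}E,\,-\nabla^{0*}P,\,\nabla^0\Pi).
\]
The operator $\cL$ is skew-symmetric, and its commutator with $\nabla^0$ has order zero. Defining the $H^k$ norm by means of $\nabla^0$, we therefore have $|\langle\cL w,w\rangle_{H^k}|\le C_k\|w\|_{H^k}^2$. For $k\ge2$ the space $H^k$ is an algebra. So two solutions satisfy
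\[
\Big|\frac d{dt}\|w-w'\|_{H^k}^2\Big|\le C\|w-w'\|_{H^k}^2 ,
\]
with $C$ depending only on bounds for their $H^k$ norms. Gronwall's lemma gives uniqueness. Together with a continuity argument it also gives locally Lipschitz dependence in every $H^k$.

For a differentiable curve of initial values, the quotients $\zeta_\epsilon=(w_\epsilon-w_0)/\epsilon$ are thus bounded in every $H^k$. They satisfy $\dot\zeta_\epsilon=\cL\zeta_\epsilon+Q'(w_0)\zeta_\epsilon+O(\epsilon)$. The same energy inequality shows that they converge as $\epsilon\to0$, and the limit solves the linearized equation. \qed

We can now prove the main result.

\begin{theo}\label{main}
Let $\Sigma$ be a closed Riemannian three-manifold with an isometric torus action, and let $\theta$ be arbitrary. Let $\cE_1,\cE_2$ be finitely generated projective Hermitian modules over $C^\infty(\Sigma_\theta)$, and let $\kappa>0$, $\lambda\ge0$.
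\begin{itemize}
\item[{\bf i.}] For every $z\in\Gamma_0$ the Hamilton equations (\ref{eom}) have a unique smooth solution $\phi_t(z)$ with initial value $z$, defined for all $t\in\R$.
\item[{\bf ii.}] The $\phi_t$ form a one-parameter group of homeomorphisms of $\Gamma_0$. They preserve $H$ and $\rho$ and commute with gauge transformations. In particular they act on the reduced phase-space of gauge orbits satisfying the Gau\ss\ law.
\item[{\bf iii.}] The $\phi_t$ are canonical. For regular $f,g$ the functions $f\circ\phi_t$ and $g\circ\phi_t$ are regular, and
\begin{equation}
\{f\circ\phi_t,g\circ\phi_t\}=\{f,g\}\circ\phi_t,\qquad
\frac d{dt}f\circ\phi_t=\{f,H\}\circ\phi_t .
\end{equation}
\end{itemize}
\end{theo}
\pf By lemmas~\ref{life} and \ref{uni} there is a unique maximal smooth solution $z(t)$ on an interval $[0,t^+)$. Suppose that $t^+<\infty$. By lemma~\ref{cons} and (\ref{ham}) there is an $R>0$ which bounds
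\[
\|E\|_2,\ \|F\|_2,\ \|\Pi\|_2,\ \|\nabla\Phi\|_2,\ \|\Phi\|_4,\ \|\rho\|_\infty
\]
on the whole interval. Let $\delta$ be the number given by lemma~\ref{gauge} for this $R$. Choose $t_0\in[0,t^+)$ with $R(t^+-t_0)\le\delta$, and fix from now on
\[
\nabla^0=\nabla(t_0).
\]
This choice is possible because $\delta$ does not depend on $\nabla^0$. Since $\dot A=E$, we have $\|\nabla(t)-\nabla^0\|_2\le\delta$ for all $t\in[t_0,t^+)$.

For each such $t$, lemma~\ref{gauge} provides a gauge transformation $u(t)$. In the new gauge
\[
\|\nabla^0\Phi\|_2\le\|\nabla\Phi\|_2+C\|a\|_4\|\Phi\|_4 .
\]
Together with lemma~\ref{comp} this shows that
\[
|z(t)^{u(t)}|_1+\|\rho\|_\infty\le K,\qquad|z(t)^{u(t)}|_2\le C_1Y(z(t)),
\]
where $K$ and $C_1\ge1$ do not depend on $t$. Apply lemma~\ref{life} to $z(t)^{u(t)}$ and transform back with the constant transformation $u(t)^*$. By uniqueness the result continues the given solution. Hence we may define inductively
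\[
t_{n+1}=t_n+\frac c{\log(C_1Y(z(t_n)))},
\]
and we have $t_{n+1}<t^+$ and $Y(z(t_{n+1}))\le C_2Y(z(t_n))$, with $C_2$ independent of $n$. It follows that $\log(C_1Y(z(t_n)))\le C_3(n+1)$. Therefore
\[
t^+-t_0\ge\frac c{C_3}\sum_{n\ge0}\frac1{n+1}=\infty ,
\]
which is a contradiction. Negative times are reached by the symmetry $(t,E,\Pi)\mapsto(-t,-E,-\Pi)$. This proves {\bf i.}

Part {\bf ii.} follows from lemmas~\ref{cons} and \ref{uni} and the gauge invariance of (\ref{eom}).

For {\bf iii.}, let $\zeta,\zeta'$ solve the linearized equations along a trajectory. Then
\[
\frac d{dt}\Omega(\zeta,\zeta')=H''(\zeta,\zeta')-H''(\zeta',\zeta)=0 .
\]
By lemma~\ref{uni} the tangent map $d\phi_t$ therefore preserves $\Omega$, and its inverse is $d\phi_{-t}$. So $f\circ\phi_t$ is regular, with $X_{f\circ\phi_t}=d\phi_{-t}(X_f\circ\phi_t)$. This gives the first formula. The second is $df(X_H)=\Omega(X_f,X_H)$. \qed

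\section{Examples}

\subsection{The Non-Commutative Torus}\label{torus}

Let $\Sigma=\T$ be a flat three-torus acting on itself. Evaluation at the origin identifies $C^\infty(\Sigma_\theta)$ with the smooth non-commutative three-torus. For $\cE_2=0$ the potential energy in (\ref{ham}) is, up to constants, the Yang-Mills functional of A.~Connes and M.~Rieffel \cite{CR}. In orthonormal coordinates the equations of motion are
\begin{equation}
\ddot A_j=\sum_{i=1}^3[\nabla_i,[\nabla_i,\nabla_j]] .
\end{equation}
By Theorem~\ref{main} they have global smooth solutions on every finitely generated projective module, for every $\theta$ and all smooth data.

This example also shows that the curvature cannot be dropped from Theorem~\ref{sob}. Suppose that $\theta(k,l)/\pi$ is irrational for some $k,l\in\Z^3$. Then the algebra contains non-zero smooth projections $p$ of arbitrarily small trace \cite{Ri}. On the free module of rank one take the connection $\nabla=d+[p,dp]$. It satisfies $\nabla p=0$, so
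\begin{equation}
\frac{\|p\|_6^2}{\|\nabla p\|_2^2+\|p\|_2^2}=(\Tr p)^{-2/3}.
\end{equation}
This is unbounded. On an ordinary manifold the same quotient is bounded for all connections and all endomorphisms, by Kato's inequality.

\subsection{The Deformed Sphere $\times$ Two-Point Space}

Let $\Sigma=S^3\subset\C^2$, with the two-torus acting on the phases of the coordinates and with any invariant metric. Then $\Sigma_\theta$ is the sphere $S^3_\theta$ of \cite{CDV}. Take $\cE_1=\cE_2=C^\infty(S^3_\theta)^n$ and $\lambda>0$. For $\theta=0$ and the round metric this is the model of \cite[sect.~8.2]{Ka}, with the symmetry $U(n)\times U(n)$ broken to $U(n)$. Theorem~\ref{main} integrates its time evolution, and that of all its $\theta$-deformations. The same holds for deformed lens spaces and for deformations of $S^2\times S^1$.

Two-dimensional spaces are included as well. Given a surface $\Sigma'$ with an isometric torus action, apply the theorem to $\Sigma'\times S^1$ and to data pulled back from $\Sigma'$. By uniqueness the solution is invariant under the rotations and reflections of $S^1$, so it is again a pull-back.

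\section{Conclusions}

We have shown that the Hamilton formalism of \cite{Ka} defines a complete classical dynamics on all three-dimensional $\theta$-deformed manifolds, multiplied by the two-point space. The decisive step was the Sobolev inequality of sect.~4. It depends on the curvature, but only through a norm which the Hamiltonian bounds. This gave a time interval of fixed length on which one smooth reference connection can be used. On that interval the logarithmic estimate of sect.~6 excluded a singularity.

The result has limits. We have assumed a time-independent metric and smooth data, and we have no bound for the growth of higher norms at large times. The proof uses the geodesics of the undeformed manifold and the ergodic torus action on $A_\theta$, so it does not cover arbitrary k-cycles. For those, the criterion for the existence of the adjoint of $d$ which is asked for in \cite{Ka} is not addressed here.

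\end{document}
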